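\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{exa}[tm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\Phat}{\widehat{P}}
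\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Abel}{\operatorname{Ab}}

\title[The compactified Picard scheme realizes Bott periodicity]{The compactified Picard scheme of a singular curve realizes Bott periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth complex projective curve $C$, the Abel map identifies each component of the Picard scheme with the Eilenberg--Mac~Lane space $K(\rH_1(C,\Z),1)$. We determine the homotopy type, in an optimal range, of the compactified Picard scheme of an arbitrary integral curve: each singular point contributes one further factor $BU$. The singularities need not be planar, Gorenstein, or smoothable. The range is $2m-b$ for a point of multiplicity $m$ with $b$ branches. In this range the homotopy groups are given by Bott periodicity, and the integral cohomology ring is freely generated by $\rH^1(C,\Z)$ and Chern classes.

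We also prove results outside this range. The first nonzero odd homotopy group attached to a unibranch singularity lies in degree $2m-1$ and surjects onto $\Z/m!$, so the multiplicity is a homotopy invariant of the Jacobi factor. Each homotopy group depends only on an explicit finite jet of the singularity.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend the classical description of the homotopy type of the Picard scheme from smooth curves to all integral curves. Let $C$ be an integral projective curve over $\C$, and let $\Pbar(C)$ be its compactified Picard scheme in the sense of Altman--Kleiman \cite{AK80}: the projective moduli space of all rank $1$, torsion-free sheaves on $C$ of degree $-1$. Any other degree gives an isomorphic space. The Abel map
\[
\Abel\colon C\to \Pbar(C)
\]
sends a point to its ideal sheaf.

When $C$ is smooth, $\Pbar(C)$ is a compact torus and $\rH_1(\Abel)$ is an isomorphism. Up to sign and a canonical identification, this isomorphism is Poincar\'e duality. Since a torus is aspherical, it describes the whole homotopy type:
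\begin{equation}\label{Eqn: Smooth}
\Pbar(C)\simeq K(\rH_1(C,\Z),1).
\end{equation}

Kass--Wickelgren \cite{KW15} proved the statement about $\rH_1$ for the curve obtained from a smooth curve by identifying $b$ points, working with the closure of the line bundle locus in $\Pbar(C)$. For $b\geq 3$ this \emph{ordinary fold} singularity is not planar. Non-planarity is a serious obstacle to understanding $\Pbar(C)$. The space is irreducible exactly when $C$ is locally planar \cite{AIK77,KK81}, and the usual method of studying it, as a limit of Jacobians of smooth curves, is not available in general.

Moreover, when $C$ is singular, $\rH_1$ no longer determines the homotopy type. For a cuspidal cubic, $\Pbar(C)$ is already a $2$-sphere. What then should replace \eqref{Eqn: Smooth}? We show that the answer is uniform in a range governed by the multiplicities: one multiplies the right-hand side by a copy of the classifying space $BU$ for each singular point.

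\subsection{The main result}
Recall that a map is $N$-connected if it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$.

\begin{tm}\label{Thm: MainIntro}
Let $C$ be an integral projective curve over $\C$ with singular points $x_1,\dots,x_s$, where $s\geq1$. Let $m_j$ be the multiplicity of $x_j$ and $b_j$ its number of branches, and set $N=\min_j(2m_j-b_j)$. Then there is an $N$-connected map
\[
\Pbar(C)\longrightarrow K(\rH_1(C,\Z),1)\times BU^{s}
\]
whose composition with the Abel map induces the identity of $\rH_1(C,\Z)$.
\end{tm}

The theorem is proved in Section~\ref{Section: Abel}. It places no condition on the singularities. We always have $2m_j-b_j\geq m_j\geq2$. Bott periodicity \cite{Bot59} and the cohomology of $BU$ now give:

\begin{cor}\label{Cor: Intro}
In the situation of Theorem~\ref{Thm: MainIntro},
\[
\pi_i(\Pbar(C))\cong
\begin{cases}
\rH_1(C,\Z) & \text{if } i=1,\\
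\Z^s & \text{if $i$ is even and } 2\leq i<N,\\
0 & \text{if $i$ is odd and } 3\leq i<N.
\end{cases}
\]
There is also a homomorphism of graded rings
\[
{\textstyle\bigwedge^{*}}\rH^1(C,\Z)\otimes\Z[\,c_{j,n} : 1\leq j\leq s,\ n\geq1\,]\longrightarrow \rH^*(\Pbar(C),\Z),\qquad \deg c_{j,n}=2n,
\]
which is bijective in degrees less than $N$ and injective in degree $N$.
\end{cor}

\subsection{New results about spaces of lattices}
We deduce Theorem~\ref{Thm: MainIntro} from a local statement. Let $R$ be the complete local ring of a singular point of a reduced complex curve, with multiplicity $m$, with $b$ branches, and with normalization $O$. Let $X_R$ be the space of fractional ideals of $R$ that have index $0$ relative to $O$. When $b=1$ this is a projective variety, called the \emph{Jacobi factor} of $R$. In general it is a locally finite union of projective varieties. For $i\geq2$, the group $\pi_i(\Pbar(C))$ is the direct sum of the groups $\pi_i(X_R)$ over the singular points of $C$ (Proposition~\ref{Prop: Product}).

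Forgetting the module structure embeds $X_R$ in an infinite Grassmannian $\Gr$, which is a model of $BU$. We prove a theorem of Lefschetz type for this embedding.

\begin{tm}\label{Thm: LocalIntro}
The inclusion $X_R\to\Gr\simeq BU$ is $(2m-b)$-connected.
\end{tm}

This is Corollary~\ref{Cor: Local}. The same argument applies to modules of any rank (Remark~\ref{Rmk: Rank}), and to \'etale cohomology in any characteristic (Theorem~\ref{Thm: Quot}). The range is the best possible for every pair $(m,b)$:

\begin{tm}\label{Thm: SharpIntro}\leavevmode
\begin{enumerate}
\item For every $R$, the group $\pi_{2m-1}(X_R)$ surjects onto $\Z/m!$.
\item If $b\geq2$ and $R=\C+\prod_{i=1}^b t_i^{m_i}\C[[t_i]]$, then $\pi_{2m-b}(X_R)$ is not finitely generated.
\end{enumerate}
\end{tm}

These statements are Propositions~\ref{Prop: Odd} and~\ref{Prop: Infinite}. For the curves of \cite{KW15} we have $m=b$. Thus their groups $\pi_i(\Pbar(C))$ are those of $BU$ for $2\leq i<b$, and the next group is infinitely generated. At the opposite extreme, $b=1$, the range is exact for every singularity, and we obtain:

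\begin{cor}
If $R$ is unibranch of multiplicity $m$, then $2m-1$ is the smallest odd integer $i$ with $\pi_i(X_R)\neq0$. In particular, in any embedding dimension, the homotopy type of the Jacobi factor determines the multiplicity.
\end{cor}

Above the stable range the homotopy groups depend on more than $m$ and $b$. Each of them, however, depends only on a jet of $R$. Let $\fr$ be the Jacobson radical of $O$.

\begin{tm}\label{Thm: JetIntro}
For every $c\geq1$, the inclusion $X_{R+\fr^c}\to X_R$ is $c$-connected. Hence the homotopy and homology groups of $X_R$ in degrees less than $c$ depend only on the image of $R$ in $O/\fr^c$.
\end{tm}

This is Proposition~\ref{Prop: Jet}.

Let us describe the proof of Theorem~\ref{Thm: LocalIntro}. The space $X_R$ is an increasing union of the varieties $\Quot_d(O)$ of $R$-submodules of $O$ of codimension $d$. We replace $O$ by $O\oplus V$, where $V$ is a large vector space annihilated by the maximal ideal of $R$. This gives closed embeddings
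\begin{equation}\label{Eqn: Zigzag}
\Quot_d(O)\longrightarrow\Quot_d(O\oplus V)\longleftarrow\Quot_d(V).
\end{equation}
The variety on the right is a Grassmannian, and its complement is swept out by affine spaces whose dimensions grow with $\dim V$. The complement of the variety on the left is swept out by orbits of solvable groups. A submodule can be moved in two ways, by units of $O$ and by homomorphisms to $V$. The key point, Lemma~\ref{Lemma: Key}, is that a shortage of motions of the first kind forces a supply of the second, so that every orbit has dimension at least $m$. Neither embedding can therefore change the homotopy type in low degrees.

\subsection{Connections with affine Springer fibers and Quot schemes}
When $R$ is planar, $X_R$ is an affine Springer fiber \cite{KL88,Lau06}, and there is a large literature on its cohomology; see \cite{She25} for a survey. Ng\^o's support theorem \cite{Ngo10} expresses the rational cohomology of $\Pbar(C)$ for a locally planar curve in terms of a versal deformation. Explicit answers are known for particular singularities, through the pavings of Lusztig--Smelt \cite{LS91}, Goresky--Kottwitz--MacPherson \cite{GKM06}, Piontkowski \cite{Pio07}, and Gorsky--Mazin--Oblomkov \cite{GMO22}. For $x^p=y^q$ with $p,q$ coprime, Oblomkov--Yun \cite{OY17} present the rational cohomology ring by tautological classes. Theorem~\ref{Thm: LocalIntro} shows that, in degrees below $2m-b$, the features seen in the unibranch examples hold integrally for every curve singularity. The cohomology is torsion-free, vanishes in odd degrees, and is generated by Chern classes. In particular it is pure in these degrees, as Goresky--Kottwitz--MacPherson \cite{GKM04} conjectured for affine Springer fibers.

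Hoyois--Jelisiejew--Nardin--Totaro--Yakerson \cite{HJNTY} compare the Hilbert scheme of $d$ points of $\A^n$ with a Grassmannian. Aumonier--Graffeo--Monavari--Moschetti--Ricolfi \cite{AGMMR} compute the stable cohomology of Quot schemes of $\A^n$ by discarding strata fibered in large affine spaces, a device that we use as well. The ranges in these results shrink as $d$ grows. To reach $X_R$ we must let $d$ tend to infinity with the singularity fixed, so we need a range that does not depend on $d$.

Several other ingredients are known. Spaces of fractional ideals go back to Rego \cite{Reg80}. Their stratification by the $O$-module generated is used in \cite{BRV20,HJ23}, and the stratification of the Quot scheme of a direct sum is due to Bifet \cite{Bif89}. Section~\ref{Section: Covering} adapts to arbitrary singularities the product formulas of Beauville \cite{Bea99}, Laumon \cite{Lau06}, and Ng\^o \cite{Ngo10}, and the lifted Abel map of Section~\ref{Section: Abel} is that of \cite{KW15}. Finally, the appendix is a higher-degree version of the principle behind Horrocks's theorem \cite{Hor69} on the fundamental group of the fixed locus of a unipotent group. The case $c=1$ of Theorem~\ref{Thm: JetIntro} is an instance of that principle.

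\subsection{Concluding remarks}
We make two remarks about the scope of Theorem~\ref{Thm: MainIntro}. First, it is essential to keep all components of the moduli space. For a rational curve with an ordinary $b$-fold point, the structure theorem of \cite{KW15} shows that the closure of the line bundle locus is homeomorphic to $\bbP^{b-1}$ with $b$ points identified. Its fundamental group is free of rank $b-1$, so the theorem fails for this closure when $b\geq3$. Second, our results concern topology, and the global theorem is proved only over $\C$. They do not see the scheme structure of $\Pbar(C)$, and we make no claim about coherent cohomology or autoduality.

Section~\ref{Section: Lattices} defines $X_R$ and proves the key inequality. Section~\ref{Section: Quot} proves Theorem~\ref{Thm: LocalIntro}, and Section~\ref{Section: Unstable} proves Theorems~\ref{Thm: SharpIntro} and~\ref{Thm: JetIntro}. The last two sections pass to a projective curve: Section~\ref{Section: Covering} constructs a covering space of $\Pbar(C)$, and Section~\ref{Section: Abel} lifts the Abel map to it and completes the proof of Theorem~\ref{Thm: MainIntro}. Appendix~\ref{Appendix} contains the connectivity criterion used throughout.

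\section*{Conventions}

$k$ is an algebraically closed field.

A \textbf{variety} is a reduced quasi-projective $k$-scheme, possibly reducible. All parameter spaces carry their reduced structure.

In every statement about homotopy or singular homology, $k=\C$ and varieties carry the analytic topology. An increasing union of projective varieties carries the colimit topology.

For $v\in\R^b$ we write $|v|=v_1+\dots+v_b$, which may be negative. Inequalities between vectors are coordinatewise.

The notion of an \textbf{$N$-thick} variety is introduced in Definition~\ref{Def: Thick}. Removing an $N$-thick open subset from a projective variety leaves a subvariety whose inclusion is $(N-1)$-connected (Proposition~\ref{Prop: Thick}).

\section{Construction of the space of lattices}\label{Section: Lattices}

Here we define $X_R$, prove the inequality on which our connectivity estimate rests, and construct a compact quotient of $X_R$. Fix $b\geq1$ and set
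\[
O=\prod_{i=1}^b k[[t_i]],\qquad K=\prod_{i=1}^b k((t_i)),\qquad t^v=(t_1^{v_1},\dots,t_b^{v_b})\ \text{ for } v\in\Z^b.
\]
Let $\fr=t^{(1,\dots,1)}O$. In Sections~\ref{Section: Lattices}--\ref{Section: Unstable}, $R=k\oplus\fm$ is a subalgebra of $O$ such that $\fm\subset\fr$ and $\fm O$ has finite codimension in $O$. Write
\[
\fm O=t^{\bfm}O,\qquad m=|\bfm|=\dim_k O/\fm O.
\]
Since $k$ is infinite, we may fix an element $z\in\fm$ with $zO=\fm O$.

We call $R$ a \textbf{curve singularity} if it contains an ideal $\fc$ of $O$ of finite codimension. The complete local ring of a point on a reduced curve has this form. In that case $O$ is its normalization, $m$ its multiplicity, and $b$ its number of branches. It will be useful to allow smaller rings too.

\begin{df}
A \textbf{lattice} is a $k$-subspace $M\subset K$ with $z^jO\subset M\subset z^{-j}O$ for some $j$. Its \textbf{index} is $\dim M/z^jO-\dim O/z^jO$. We write $\Gr$ for the space of lattices of index $0$, and $X_R\subset\Gr$ for the closed subspace of those that are $R$-submodules of $K$.
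\end{df}

The space $\Gr$ is the increasing union of the Grassmannians of $jm$-dimensional subspaces of $z^{-j}O/z^jO$. Over $\C$ it is therefore a model of $BU$. We normalize the equivalence $\Gr\simeq BU$ so that, on the lattices contained in $z^{-j}O$, it classifies the stable class of the bundle with fibers $z^{-j}O/M$. Multiplication by a power of $t_1$ identifies $X_R$ with the space of $R$-stable lattices of any other index.

To a lattice $M$ we attach the vector $v(M)\in\Z^b$ defined by $OM=t^{v(M)}O$, the ring
\[
E(M)=\{e\in O: eM\subset M\},
\]
and the two integers
\[
\delta(M)=\dim O/E(M),\qquad a(M)=\dim\operatorname{Image}(M\to OM/zOM).
\]

\begin{lm}\label{Lemma: Key}
Every lattice $M$ contains an element $f$ with $fO=OM$, and
\[
\delta(M)+a(M)\geq m.
\]
\end{lm}

\begin{proof}
The elements of $M$ that fail to generate $OM$ form a union of $b$ proper subspaces of $M$. As $k$ is infinite, $f$ exists. Multiplication by $f$ is an isomorphism $O/zO\to OM/zOM$ of $m$-dimensional vector spaces. It carries the image of $E(M)$, which has codimension at most $\delta(M)$, into the image of $M$.
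\end{proof}

For the rest of this section, let $k=\C$, let $R$ be a curve singularity, and set $n=\dim O/\fc$. Choose distinct points $p_1,\dots,p_b$ of the affine line with coordinate $y$, and embed $\C(y)$ in $K$ by expanding at $p_i$ in the parameter $t_i=y-p_i$. Define
\begin{equation}\label{Eqn: Lambda}
\Lambda=\{\lambda\in\Z^b:|\lambda|=0\},\qquad f_\lambda=\prod_{i=1}^b(y-p_i)^{\lambda_i}\in K^*.
\end{equation}
Multiplication by $f_\lambda$ preserves the index, so it defines an action of $\Lambda$ on $X_R$.

\begin{lm}\label{Lemma: Cover}
The projective varieties $F_v=\{M\in X_R:\fc\, t^vO\subset M\subset t^vO\}$ form a locally finite closed cover of $X_R$. The space $X_R/\Lambda$ is compact, and $X_R\to X_R/\Lambda$ is a covering with group $\Lambda$.
\end{lm}

\begin{proof}
With $f$ as in Lemma~\ref{Lemma: Key}, we have $\fc\, OM=\fc f\subset M$, so $M\in F_{v(M)}$. Each of the finite Grassmannians that exhaust $\Gr$ meets only finitely many $F_v$. Hence every union of the $F_v$ is closed, and the cover is locally finite. We have $f_\lambda F_v=F_{v+\lambda}$ and $v(f_\lambda M)=v(M)+\lambda$, so the action is free and properly discontinuous. Finally, $F_v$ is empty unless $-n\leq|v|\leq0$, and these $v$ fall into finitely many $\Lambda$-orbits.
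\end{proof}

\begin{lm}\label{Lemma: Descent}
There is a map $X_R/\Lambda\to BU$ whose pullback to $X_R$ is homotopic to the inclusion $X_R\to\Gr\simeq BU$ on every compact subset.
\end{lm}

\begin{proof}
Let $B\subset K$ be the space of rational functions that are regular away from $p_1,\dots,p_b,\infty$ and have a pole of order at most $n$ at $\infty$. Then
\[
K/(B+t^cO)\cong\rH^1(\bbP^1,\calO(n-|c|)),
\]
which vanishes when $|c|\leq n$. Every $M\in X_R$ contains $\fc\,OM$, which has the form $t^cO$ with $|c|\leq n$. Thus $M+B=K$. Over the locus where $M\subset z^{-j}O$, we obtain an exact sequence of finite-dimensional vector spaces
\[
0\to M\cap B\to z^{-j}O\cap B\to z^{-j}O/M\to0.
\]
So the spaces $M\cap B$ form a vector bundle on $X_R$ that is stably inverse to the bundle $z^{-j}O/M$ on each such locus. Since $f_\lambda B=B$, this bundle descends to $X_R/\Lambda$. Take the classifying map of the stable inverse of the descended bundle.
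\end{proof}

\section{Homotopy of $X_R$ via $\Quot$}\label{Section: Quot}

In this section we compare the three varieties in \eqref{Eqn: Zigzag} and deduce Theorem~\ref{Thm: LocalIntro}.

Let $T$ be one of the $R$-modules $O$, $V$, or $O\oplus V$, where $V$ is a finite-dimensional vector space with $\fm V=0$. Write $\Quot_d(T)$ for the set of submodules $W\subset T$ of codimension $d$ that contain $\fm^jT$ for some $j$. Such a submodule contains $\fm^dT$, so $\Quot_d(T)$ is a closed subvariety of a Grassmannian of $T/\fm^dT$. It carries the universal quotient bundle, with fibers $T/W$.

\begin{tm}\label{Thm: Quot}
Let $d\geq1$.
\begin{enumerate}
\item If $k=\C$, then the map $\Quot_d(O)\to BU(d)$ classifying the universal quotient is $(2m-b)$-connected.
\item For any $k$ and any positive integer $\ell$ invertible in $k$, the Chern classes of the universal quotient define a homomorphism
\[
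(\Z/\ell)[c_1,\dots,c_d]\to\rH^*_{\text{\rm\'et}}(\Quot_d(O),\Z/\ell)
\]
that is bijective in degrees less than $2m-b$ and injective in degree $2m-b$.
\end{enumerate}
\end{tm}

In the second statement we have trivialized the Tate twists. To prove the theorem we need two lemmas. Set $Q=\Quot_d(O\oplus V)$. We identify $\Quot_d(V)$ with the closed subvariety $\{W\supset O\}$ of $Q$, and $\Quot_d(O)$ with the closed subvariety $\{W\supset V\}$. Both identifications respect the universal quotients.

\begin{lm}\label{Lemma: Right}
If $\dim V\geq d$, then $Q-\Quot_d(V)$ is $2(\dim V-d+1)$-thick.
\end{lm}

\begin{proof}
On this variety the integer $i=\dim O/(W\cap O)$ lies between $1$ and $d$, and the loci $\{i\leq i_0\}$ form a filtration by closed subsets. On the locus with a given value of $i$, consider the morphism that sends $W$ to the pair $(M_0,V_1)$, where $M_0=W\cap O$ and $V_1$ is the image of $W$ in $V$. A point of the fiber over $(M_0,V_1)$ is the preimage in $O\oplus V_1$ of the graph of an $R$-linear map $V_1\to O/M_0$. The fiber is therefore the vector space $\Hom_R(V_1,O/M_0)$. Since $\fm$ acts nilpotently on $O/M_0\neq0$, it annihilates a nonzero element. So this vector space has dimension at least $\dim V_1=\dim V-d+i$.
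\end{proof}

\begin{lm}\label{Lemma: Left}
The variety $Q-\Quot_d(O)$ is $(2m-b+1)$-thick.
\end{lm}

\begin{proof}
For $W\in Q-\Quot_d(O)$, let $M$ be the image of $W$ in $O$. It is a lattice containing $z^dO$. Let $Z_v$ be the locus where $v(M)=v$. Only finitely many $Z_v$ are nonempty. The condition $v(M)\geq v$ says that $W\subset t^vO\oplus V$, so it is closed. If we list the $Z_v$ in order of non-increasing $|v|$, the union of every initial segment is therefore closed. It is enough to prove that each $Z_v$ is $(2m-b+1)$-thick.

Let $G\subset(O/z^dO)^*$ be the group of units whose first coordinate has constant term $1$, and let
\[
U=\Hom_k(t^vO/zt^vO,\,V).
\]
The maps
\[
(f,y)\longmapsto(uf,\ y+\varphi(f)),\qquad u\in G,\ \varphi\in U,
\]
form a group $H=G\ltimes U$ of automorphisms of $(t^vO/z^dt^vO)\oplus V$. They are $R$-linear, because $\fm\, t^vO=zt^vO$ and $\fm V=0$. They preserve $v(M)$ and $W\cap V$, so $H$ acts on $Z_v$. The group $H$ is connected and solvable, and its maximal tori have dimension $b-1$.

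Now fix $W\in Z_v$. The stabilizer of $M$ in $G$ is the intersection of $G$ with $E(M)/z^dO$, which has codimension $\delta(M)$ in $G$. The stabilizer of $W$ in $U$ consists of those $\varphi$ with $\varphi(M)\subset W\cap V$. Its codimension in $U$ is
\[
a(M)\cdot\dim V/(W\cap V),
\]
and this is at least $a(M)$ because $W$ does not contain $V$. The stabilizer of $W$ in $H$ maps to the first of these two stabilizers, with kernel the second. Lemma~\ref{Lemma: Key} then gives
\[
\dim H\cdot W\ \geq\ \delta(M)+a(M)\ \geq\ m.
\]
By Proposition~\ref{Prop: Orbits}, $Z_v$ is $(2m-(b-1))$-thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Quot}]
Take $\dim V=d+m$. Suppose first that $k=\C$. The variety $\Quot_d(V)$ is the Grassmannian of $d$-dimensional quotients of $V$, so its map to $BU(d)$ is $(2m+1)$-connected. Its inclusion in $Q$ is also $(2m+1)$-connected, by Lemma~\ref{Lemma: Right} and Proposition~\ref{Prop: Thick}. Hence $Q\to BU(d)$ is $(2m+1)$-connected. By Lemma~\ref{Lemma: Left} and Proposition~\ref{Prop: Thick}, the inclusion $\Quot_d(O)\to Q$ is $(2m-b)$-connected. This proves (1).

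The \'etale cohomology of the Grassmannian $\Quot_d(V)$ agrees with $(\Z/\ell)[c_1,\dots,c_d]$ in degrees at most $2m$. So (2) follows from the same two lemmas and the \'etale part of Proposition~\ref{Prop: Thick}.
\end{proof}

\begin{cor}\label{Cor: Local}
The inclusion $X_R\to\Gr\simeq BU$ is $(2m-b)$-connected.
\end{cor}

\begin{proof}
For $j\geq1$, multiplication by $z^j$ identifies $\{M\in X_R:M\subset z^{-j}O\}$ with $\Quot_{jm}(O)$. The map from this subvariety to $BU$ is the composition of the map in Theorem~\ref{Thm: Quot} with the $(2jm+1)$-connected map $BU(jm)\to BU$. It is therefore $(2m-b)$-connected. Every compact subset of $X_R$ lies in one of these subvarieties, so we may pass to the union.
\end{proof}

\begin{rmk}\label{Rmk: Rank}
As an $R$-module, $K^r$ is isomorphic to $\prod k((t_i^{1/r}))$. Applying the corollary to $R\subset\prod k[[t_i^{1/r}]]$ shows that the space of $R$-stable lattices of index $0$ in $K^r$ has a $(2rm-b)$-connected map to $BU$.
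\end{rmk}

\section{Homotopy of $X_R$ outside the stable range}\label{Section: Unstable}

This section shows that the range in Corollary~\ref{Cor: Local} is optimal, and then proves Theorem~\ref{Thm: JetIntro}. We take $k=\C$.

We use the Schubert cells of $\Gr$. They are indexed by partitions, and their classes form a basis of $\rH_*(\Gr,\Z)$. Given lattices $L'\subset L$ of indices $-\alpha\leq0$ and $\beta\geq0$, the subspace $\{L'\subset M\subset L\}$ of $\Gr$ is a finite Grassmannian. Its homology injects into that of $\Gr$, with image spanned by the partitions that fit in an $\alpha\times\beta$ rectangle.

\begin{pr}\label{Prop: Odd}
If $m\geq2$, then $\pi_{2m-1}(X_R)$ surjects onto $\Z/m!$.
\end{pr}

\begin{proof}
The ring $O$ is free of rank $m$ over $\C[[z]]$. Thus $\calG=\{M\in\Gr:zM\subset M\}$ is the affine Grassmannian of $SL_m$, which is homotopy equivalent to $\Omega SU(m)$ \cite[Chapter~8]{PS86}. By Bott \cite{Bot58}, $\rH_*(\calG,\Z)$ is a polynomial ring on generators of degrees $2,4,\dots,2m-2$, and
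\[
\pi_{2m-1}(\calG)=\pi_{2m}(SU(m))=\Z/m!.
\]

Choose a decreasing chain $(L_i)_{i\in\Z}$ of $O$-submodules of $K$ with $L_0=O$, $\dim L_i/L_{i+1}=1$, and $L_{i+m}=zL_i$. Set
\[
Y=\bigcup_{i=-m}^{0}\{M\in\Gr: L_{i+m}\subset M\subset L_i\}.
\]
Since $\fm L_i=L_{i+m}$, we have $Y\subset X_R\subset\calG$. It is enough to show that $Y\to\calG$ is $(2m-1)$-connected.

The space $Y$ is the union of those Schubert cells of $\Gr$, relative to the flag $(L_i)$, whose partitions fit in an $\alpha\times\beta$ rectangle with $\alpha+\beta=m$. Every partition of an integer $q<m$ fits in such a rectangle. So for $q<m$, the rank of $\rH_{2q}(Y,\Z)$ is the number of partitions of $q$. The same holds for $\calG$, by Bott's description of its homology. Now $Y$ is closed in $\calG$ and stable under the Iwahori subgroup that fixes the chain $(L_i)$. Hence it is a subcomplex for the Bruhat decomposition of $\calG$ into complex cells. Comparing Betti numbers, we find that $Y$ contains every cell of real dimension less than $2m$.
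\end{proof}

\begin{pr}\label{Prop: Infinite}
If $b\geq2$ and $R=\C+t^{\bfm}O$, then $\rH_{2m-b}(X_R,\Q)$ is infinite-dimensional, and $\pi_{2m-b}(X_R)$ is not finitely generated.
\end{pr}

\begin{proof}
Let $\calP$ be the set of boxes $\sigma=[v,c]$ with $v,c\in\Z^b$ satisfying
\[
v\leq c\leq v+\bfm,\qquad |v|\leq0\leq|c|,
\]
ordered by inclusion. Set $\Gr_\sigma=\{M\in\Gr:t^cO\subset M\subset t^vO\}$. A lattice $M$ is $R$-stable exactly when $t^{\bfm}OM\subset M$. So the Grassmannians $\Gr_\sigma$ form a locally finite cover of $X_R$, and for each $M$ there is a least $\sigma$ with $M\in\Gr_\sigma$. By the projection lemma (see \cite{ZZ93}), $X_R$ is the homotopy colimit of the $\Gr_\sigma$. We obtain a spectral sequence
\[
E^2_{p,q}=\rH_p\bigl(\calP;\ \sigma\mapsto\rH_q(\Gr_\sigma,\Q)\bigr)\Longrightarrow\rH_{p+q}(X_R,\Q).
\]
Over a finite subposet of $\calP$, this is the spectral sequence of a simplicial variety with smooth projective terms, so it degenerates at $E^2$ for reasons of weight \cite[\S8.1]{Del74}. Passing to the colimit, the spectral sequence for $\calP$ degenerates too.

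The Schubert basis splits the functor $\sigma\mapsto\rH_*(\Gr_\sigma,\Q)$ into a direct sum indexed by partitions. Consider the partition with the single part $m-b+1$. Its summand is constant with value $\Q$ on the upward-closed subposet
\[
\calP'=\{[v,c]\in\calP:\ |c|\geq1,\ |v|\leq-(m-b+1)\},
\]
and is zero elsewhere. Hence $\rH_{b-2}(\calP',\Q)$ is a direct summand of $E^2_{b-2,\,2(m-b+1)}$, a term of total degree $2m-b$. We show that this summand is infinite-dimensional.

Put $w=v+\bfm$. The rule $[v,c]\mapsto[c,w]$ is an order-reversing bijection from $\calP'$ to the poset of integral boxes $[c,w]$ that satisfy $w-c\leq\bfm$ and lie in the slab $\{u\in\R^b:1\leq|u|\leq b-1\}$. Because every $m_i\geq1$, the union of these boxes is the cubical complex $S$ formed by all faces of unit cubes that lie in the slab. Boxes are contractible and every point of $S$ lies in a least one, so the projection lemma gives $\calP'\simeq S$.

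The complex $S$ has dimension $b-2$. Take a unit cube whose lowest vertex $u$ has $|u|=0$. Its faces that contain neither its lowest nor its highest vertex lie in $S$. They are indexed by the intervals in the poset of nonempty proper subsets of $\{1,\dots,b\}$, so they form a sphere of dimension $b-2$. Infinitely many of these spheres are pairwise disjoint. Being cycles of top dimension, they are linearly independent in $\rH_{b-2}(S,\Q)$. This proves the first assertion.

By Corollary~\ref{Cor: Local}, $X_R$ is simply connected and its homotopy groups in degrees below $2m-b$ are finitely generated. The second assertion now follows from the Hurewicz theorem modulo the class of finitely generated groups.
\end{proof}

\begin{pr}\label{Prop: Jet}
For $c\geq1$, the inclusion $X_{R+\fr^c}\to X_R$ is $c$-connected.
\end{pr}

\begin{proof}
Fix $j\geq1$. Let $Y=\{M\in X_R:z^jO\subset M\subset z^{-j}O\}$ and $Y'=Y\cap X_{R+\fr^c}$. It is enough to prove that $Y-Y'$ is $(c+1)$-thick. The unipotent group $(1+\fr)/(1+z^{2j}O)$ acts on $Y-Y'$. The orbit of $M$ has dimension $u=\dim\fr/I$, where $I=\fr\cap E(M)$.

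Call an integer $n\geq1$ a \emph{gap} if $I\cap\fr^n\to\fr^n/\fr^{n+1}$ is not surjective. There are at most $u$ gaps. Since $I$ is closed under multiplication, a sum of two positive non-gaps is a non-gap. As $M\notin Y'$, the space $I$ does not contain $\fr^c$. It does contain some power of $\fr$, so there is a gap $n\geq c$. For each $0<i<n$, at least one of $i$ and $n-i$ is a gap. Therefore $u\geq1+(n-1)/2$, and so $2u\geq c+1$. Proposition~\ref{Prop: Orbits} completes the proof.
\end{proof}

\begin{exa}
Apply the proposition to $\C[[t^m]]\subset\C[[t]]$, whose space of lattices is $\calG\simeq\Omega SU(m)$. For $c>m$, the curve singularity $R=\C[[t^m]]+t^c\C[[t]]$ has multiplicity $m$, and $\pi_i(X_R)\cong\pi_{i+1}(SU(m))$ for $i<c$. Thus every homotopy group of $SU(m)$ occurs in a Jacobi factor of multiplicity $m$.
\end{exa}

\section{Construction of a covering of $\Pbar(C)$}\label{Section: Covering}

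Here we describe $\Pbar(C)$ in terms of the spaces of lattices of its singular points. Let $C$ be as in Theorem~\ref{Thm: MainIntro}, with normalization $\nu\colon\Ct\to C$. Let $R_j\subset O_j\subset K_j$ be the complete local ring of $C$ at $x_j$, its normalization, and its total ring of fractions. Choose uniformizers, so that Section~\ref{Section: Lattices} applies. Set $\delta_j=\dim O_j/R_j$, and let $X_j\cong X_{R_j}$ be the space of $R_j$-stable lattices of index $-\delta_j$. Let $\Lambda_j$ be the group \eqref{Eqn: Lambda}, regarded as the group of degree $0$ divisors supported on $\nu^{-1}(x_j)$. From now on we write
\[
O=\prod_j O_j,\qquad K=\prod_j K_j,\qquad X=\prod_j X_j,\qquad\Lambda=\bigoplus_j\Lambda_j.
\]
The elements \eqref{Eqn: Lambda} define a homomorphism $\Lambda\to K^*$, $\lambda\mapsto f_\lambda$.

Let $\fc\subset O$ be the conductor, and let $D\subset\Ct$ be the divisor that it defines. Let $J^e$ be the variety of pairs $(L,\tau)$, where $L$ is a line bundle of degree $e$ on $\Ct$ and $\tau\colon L|_D\cong O/\fc$ is a trivialization. Then $J^0$ is the generalized Jacobian with modulus $D$, and $J^e$ is a $J^0$-torsor. There is an exact sequence of connected commutative algebraic groups \cite[Chapter~V]{Ser88}
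\begin{equation}\label{Eqn: Extension}
1\to G\to J^0\to A\to1,\qquad G=(O/\fc)^*/\C^*,\qquad A=\Pic^0\Ct.
\end{equation}
The group $G$ acts on $X$, because $\C^*$ and $1+\fc$ consist of units of $\prod R_j$.

Given $(L,\tau)$, lift $\tau$ to a trivialization $\hat\tau$ of $L$ on the formal neighborhood of $D$. Every rational section $\xi$ of $L$ then has an expansion $\hat\tau(\xi)\in K$. For $M=(M_j)\in X$, let $\mathcal{F}(L,\tau,M)$ be the sheaf on $C$ of rational sections of $L$ that are regular at the smooth points and whose expansion at $x_j$ lies in $M_j$. It does not depend on the lift. It is torsion-free of rank $1$, with Euler characteristic $\chi(L)-\sum\delta_j$, so its degree equals that of $L$.

For $f\in K^*$, define $f\cdot(L,\tau)$ to be the line bundle $L(\operatorname{div}f)$ with the trivialization $f\hat\tau$. Here $\operatorname{div}f$ is the divisor supported on $D$ that records the valuations of the coordinates of $f$. This operation is translation by the element $f\cdot(\calO_{\Ct},1)$, and on $O^*$ it induces the action of $G$ in \eqref{Eqn: Extension}. By construction,
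\begin{equation}\label{Eqn: Invariance}
\mathcal{F}\bigl(f\cdot(L,\tau),\,fM\bigr)=\mathcal{F}(L,\tau,M).
\end{equation}

\begin{df}
Set $\Phat=(J^{-1}\times X)/G$, where $G$ acts diagonally. We let $\Lambda$ act on $\Phat$ through the elements $f_\lambda$.
\end{df}

The space $\Phat$ is a fiber bundle over $\Pic^{-1}\Ct$ with fiber $X$. Its points are the isomorphism classes of pairs $(L,\mathcal{F})$ in which $\mathcal{F}$ is a coherent $\calO_C$-module of rational sections of $L$ that agrees with $L$ over the smooth locus and has index $-\delta_j$ relative to $L$ at $x_j$.

\begin{lm}\label{Lemma: GlobalCover}
The map $\Phat\to\Pbar(C)$, $(L,\mathcal{F})\mapsto\mathcal{F}$, is a covering with group $\Lambda$.
\end{lm}

\begin{proof}
We first check continuity. Over a product of the varieties $F_v$ of Lemma~\ref{Lemma: Cover}, and locally on $J^{-1}$, the sheaf $\mathcal{F}$ is the preimage in $\nu_*L(nD)$ of a subbundle of $\nu_*(L(nD)/L(-nD))$, for $n$ large. These sheaves form a flat family, so they define a morphism to $\Pbar(C)$.

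Next let $\mathcal{F}\in\Pbar(C)$. For each $j$, choose an isomorphism $\mathcal{F}\otimes K_j\cong K_j$ that carries the completed stalk of $\mathcal{F}$ to a lattice $M_j$ of index $-\delta_j$. The rational sections of $\mathcal{F}$ that are regular at the smooth points and have expansions in $O$ form a line bundle $L$ on $\Ct$, with a trivialization $\tau$. We have $\mathcal{F}=\mathcal{F}(L,\tau,M)$, and every triple that defines $\mathcal{F}$ arises in this way. Two choices of isomorphisms differ by an element of $K^*$ whose divisor lies in $\Lambda$, that is, by an element of $O^*\cdot\{f_\lambda\}$. Together with \eqref{Eqn: Invariance}, this shows that $\Phat/\Lambda\to\Pbar(C)$ is bijective.

The varieties $F_v$ are $G$-stable. Their products therefore define a locally finite cover of $\Phat$ by compact sets, whose indices $\Lambda$ permutes freely with finitely many orbits. So $\Phat\to\Phat/\Lambda$ is a covering with compact base. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
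\end{proof}

\begin{pr}\label{Prop: Product}
There is a homotopy equivalence
\[
\Pbar(C)\simeq A\times\prod_{j=1}^sX_j/\Lambda_j.
\]
In particular, $\pi_i(\Pbar(C))\cong\bigoplus_j\pi_i(X_{R_j})$ for $i\geq2$.
\end{pr}

\begin{proof}
Since $G$ is connected, $\pi_1(J^0)\to\pi_1(A)$ is surjective. Lifting a basis of $\pi_1(A)$ and exponentiating splits \eqref{Eqn: Extension} as a sequence of real Lie groups. A splitting and a point of $J^{-1}$ give a homeomorphism $\Phat\cong A\times X$. Under this homeomorphism $\Lambda$ acts by
\[
\lambda\cdot(a,M)=\bigl(a+\alpha(\lambda),\ g(\lambda)f_\lambda M\bigr)
\]
for certain homomorphisms $\alpha\colon\Lambda\to A$ and $g\colon\Lambda\to G$. The exponential maps of $A$ and $G$ are surjective, so $\alpha$ and $g$ extend to continuous homomorphisms on $\Lambda_\R=\Lambda\otimes\R$.

Let $\Lambda$ act diagonally on $\Phat\times\Lambda_\R=A\times X\times\Lambda_\R$, by translation on the last factor. The actions of $G$ and of the $f_\lambda$ on $X$ commute. Hence the homeomorphism
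\[
(a,M,u)\longmapsto\bigl(a-\alpha(u),\ g(u)^{-1}M,\ u\bigr)
\]
conjugates this action to the action $\lambda\cdot(a,M,u)=(a,f_\lambda M,u+\lambda)$. The quotient by the first action is a bundle over $\Pbar(C)$, and the quotient by the second is a bundle over $A\times X/\Lambda$. Both bundles have the contractible fiber $\Lambda_\R$.
\end{proof}

\section{The Abel map and Bott periodicity}\label{Section: Abel}

In this section we prove Theorem~\ref{Thm: MainIntro}. We keep the notation of Section~\ref{Section: Covering}. Since $2m_j-b_j\geq2$, Corollary~\ref{Cor: Local} shows that each $X_j$ is connected and simply connected. By Proposition~\ref{Prop: Product}, the group $\pi_1(\Pbar(C))\cong\pi_1(A)\times\Lambda$ is abelian. It remains to identify this group by means of the Abel map.

\begin{lm}\label{Lemma: Abel}
The map $\rH_1(\Abel)\colon\rH_1(C,\Z)\to\rH_1(\Pbar(C),\Z)=\pi_1(\Pbar(C))$ is an isomorphism.
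\end{lm}

\begin{proof}
We lift the Abel map as in \cite[Section~4]{KW15}. Let $\Delta\subset\Ct\times\Ct$ be the diagonal, and let $\Gamma\subset C\times\Ct$ be its image, the graph of $\nu$. The map $\Delta\to\Gamma$ is an isomorphism. By the Snake Lemma, the cokernel of the inclusion of ideals $I_\Gamma\to(\nu\times1)_*I_\Delta$ is therefore the pullback of $\nu_*\calO_{\Ct}/\calO_C$ to $C\times\Ct$. This cokernel is flat over $\Ct$, with length $\delta_j$ at $x_j$. Thus
\[
\widehat{\Abel}\colon\Ct\to\Phat,\qquad p\mapsto\bigl(\calO_{\Ct}(-p),\ I_{\nu(p)}\bigr)
\]
is a continuous lift of $\Abel\circ\nu$. Its projection to $\Pic^{-1}\Ct$ is the Abel map of $\Ct$. If $\nu(p)=\nu(q)$, then the deck transformation $p-q\in\Lambda$ carries $\widehat{\Abel}(p)$ to $\widehat{\Abel}(q)$.

Topologically, $C$ is obtained from $\Ct$ by collapsing each finite set $\nu^{-1}(x_j)$ to a point. We obtain a commutative diagram with exact rows
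\[
\begin{CD}
0@>>>\rH_1(\Ct,\Z)@>>>\rH_1(C,\Z)@>>>\Lambda@>>>0\\
@. @VV\widehat{\Abel}_*V @VV\Abel_*V @| @.\\
0@>>>\pi_1(\Phat)@>>>\pi_1(\Pbar(C))@>>>\Lambda@>>>0,
\end{CD}
\]
in which $\rH_1(C,\Z)\to\Lambda$ sends the image of a path from $p$ to $q$ to $p-q$. Because $X$ is connected and simply connected, $\pi_1(\Phat)=\pi_1(\Pic^{-1}\Ct)$. The left vertical map is then an isomorphism by the classical case \eqref{Eqn: Smooth}, and hence so is the middle one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: MainIntro}]
Combine the classifying map of the covering $X_j\to X_j/\Lambda_j$ with the map of Lemma~\ref{Lemma: Descent}. The resulting map
\[
X_j/\Lambda_j\longrightarrow K(\Lambda_j,1)\times BU
\]
is bijective on $\pi_1$. On higher homotopy groups it agrees with the map induced by $X_j\to BU$. So it is $(2m_j-b_j)$-connected, by Corollary~\ref{Cor: Local}. Taking the product over $j$ and using Proposition~\ref{Prop: Product}, we obtain an $N$-connected map
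\[
\Pbar(C)\longrightarrow A\times K(\Lambda,1)\times BU^s.
\]
The space $A\times K(\Lambda,1)$ is aspherical with fundamental group $\pi_1(\Pbar(C))$. Identifying this group with $\rH_1(C,\Z)$ by Lemma~\ref{Lemma: Abel} completes the proof.
\end{proof}

\appendix
\section{A connectivity criterion for closed subvarieties}\label{Appendix}

In this appendix we show that an open set swept out by large orbits of solvable groups does not affect the topology of a projective variety in low degrees. No smoothness is assumed.

\begin{df}\label{Def: Thick}
A variety $Z$ is \textbf{$N$-thick} if it has a chain of closed subvarieties $\emptyset=Z_0\subset\dots\subset Z_l=Z$ with the following property. Each $Z_i-Z_{i-1}$ admits a morphism to a variety such that every nonempty closed fiber, with its reduced structure, is isomorphic to $\A^u\times\Gm^e$ for some $u,e$ with $2u+e\geq N$.
\end{df}

The integers $u$ and $e$ may vary with the fiber. If a variety has a finite filtration by closed subvarieties with $N$-thick differences, then it is itself $N$-thick.

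\begin{pr}\label{Prop: Orbits}
Let $H$ be a connected solvable linear algebraic group whose maximal tori have dimension $\rho$. If $H$ acts on a variety $Z$ and every orbit has dimension at least $n$, then $Z$ is $(2n-\rho)$-thick.
\end{pr}

\begin{proof}
We use two theorems of Rosenlicht. The first says that a nonempty variety with an $H$-action has a nonempty stable open subset that admits a geometric quotient \cite[Theorem~2]{Ros56}. By Noetherian induction, $Z$ has a finite filtration by stable closed subvarieties whose differences admit morphisms with orbits as fibers. The second says that every orbit of $H$ is isomorphic to $\A^u\times\Gm^e$ for some $u,e$ \cite[Theorem~5]{Ros63}. The invertible functions on an orbit, modulo constants, form a group of rank $e$. This group injects into the corresponding group for $H$, which has rank $\rho$. So $e\leq\rho$, and $2u+e=2(u+e)-e\geq2n-\rho$.
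\end{proof}

\begin{lm}\label{Lemma: Cell}
Let $Y'\subset Y$ be compact semialgebraic sets such that $Y-Y'$ is homeomorphic to $\R^n$. Then the inclusion $Y'\to Y$ is $(n-1)$-connected.
\end{lm}

\begin{proof}
The pair $(Y,Y')$ can be triangulated \cite[Theorem~9.2.1]{BCR98}, so $Y'$ is a strong deformation retract of an open neighborhood $U$. The compact set $Y-U$ lies in some open ball $B\subset\R^n$. Now $Y$ is obtained from $Y-B$ by attaching an $n$-cell. Hence, for $i<n$, any map $(D^i,S^{i-1})\to(Y,Y')$ can be deformed relative to $S^{i-1}$ into $Y-B\subset U$, and from there into $Y'$.
\end{proof}

\begin{pr}\label{Prop: Thick}
Let $Y'$ be a closed subvariety of a projective variety $Y$, and suppose that $Z=Y-Y'$ is $N$-thick.
\begin{enumerate}
\item If $k=\C$, then $Y'\to Y$ is $(N-1)$-connected.
\item For any $k$ and any positive integer $\ell$ invertible in $k$, the map $\rH^i_{\text{\rm\'et}}(Y,\Z/\ell)\to\rH^i_{\text{\rm\'et}}(Y',\Z/\ell)$ is bijective for $i<N-1$ and injective for $i=N-1$.
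\end{enumerate}
\end{pr}

\begin{proof}
Let $h\colon Z_j-Z_{j-1}\to S$ be one of the morphisms in Definition~\ref{Def: Thick}.

For (1), Hardt's theorem \cite[Theorem~9.3.2]{BCR98} partitions $S$ into finitely many semialgebraic sets over each of which $h$ is semialgebraically a product. Triangulate a projective closure of $S$ compatibly with this partition, and list the open simplices contained in $S$ in order of non-decreasing dimension. Taking preimages filters $Z_j-Z_{j-1}$ by closed semialgebraic subsets. Each nonempty difference has the form
\[
(\text{open simplex})\times\C^u\times(\C^*)^e\ \cong\ (\text{open simplex})\times\R^{2u+e}\times(S^1)^e.
\]
Refine the filtration using the standard cells of $(S^1)^e$. Doing this for every $j$, we obtain a finite chain of compact semialgebraic sets from $Y'$ to $Y$ in which each difference is homeomorphic to $\R^n$ for some $n\geq N$. Lemma~\ref{Lemma: Cell} applies to each step.

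For (2), the K\"unneth formula gives $\rH^i_c(\A^u\times\Gm^e,\Z/\ell)=0$ for $i<2u+e$. By base change, the constructible sheaves $R^ih_!\Z/\ell$ vanish for $i<N$. The Leray spectral sequence and the long exact sequences of the filtration then give $\rH^i_c(Z,\Z/\ell)=0$ for $i<N$. We conclude by the long exact sequence relating $Z$, $Y$, and $Y'$.
\end{proof}

\end{document}
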